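\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MVM}{\mathsf{MVM}}
\newcommand{\ULM}{{\mathsf{u}\ell\mathsf{M}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\df}{\coloneqq}
\newcommand{\gs}[1]{\mathbf{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\by}[1]{\text{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the equivalence \`a la Mundici]{A short proof of the equivalence \`a la Mundici for commutative lattice-ordered monoids}
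\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Abbadini's theorem that the unit interval functor from \emph{unital commutative lattice-ordered monoids} to \emph{MV-monoidal algebras} is an equivalence of categories.
We never write down a formula for the sum of two arbitrary good sequences.
Instead, the elements of an MV-monoidal algebra act on its good sequences by commuting lattice endomorphisms, and addition is obtained as composition of maps.
Associativity and distributivity are then automatic.
The proof starts from the axioms and uses neither positive cones, nor subdirect representations, nor the axiom of choice.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In \cite{Abbadini}, Abbadini extended Mundici's equivalence \cite{Mundici} between unital Abelian lattice-ordered groups and MV-algebras to structures without negation.
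His result \cite[Theorem~8.21]{Abbadini}, which we reprove as Theorem~\ref{t:main}, is the following: \emph{Taking unit intervals is an equivalence from the category $\ULM$ of unital commutative lattice-ordered monoids to the category $\MVM$ of MV-monoidal algebras.}
Mundici's theorem is recovered from it in \cite[Appendix~A]{Abbadini}.

The difficulty is to rebuild a monoid from its unit interval $A$.
We know of two proofs, both based on Mundici's good sequences.
In \cite{Abbadini}, the sum of two good sequences is defined by the convolution
\[
	c_n = (a_0 \oplus b_n) \odot (a_1 \oplus b_{n-1}) \odot \dots \odot (a_n \oplus b_0).
\]
One then shows that this formula agrees with a dual one, yields a good sequence, is associative, distributes over the lattice operations, and gives back the original sum when $A$ is a unit interval.
This takes most of \cite[Sections~7 and~8]{Abbadini} and produces a positive cone; a second equivalence supplies the negative elements.
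The proof in the thesis \cite[Chapter~4]{Thesis} skips positive cones by indexing sequences over $\Z$, and simplifies the computations by means of Birkhoff's subdirect representation theorem.
That approach needs the axiom of choice, as well as information on subdirectly irreducible MV-monoidal algebras which itself takes some work (see \cite[Appendices~B and~C]{Abbadini}).
For MV-algebras, Dubuc and Poveda \cite{DubucPoveda} avoid the arithmetic of good sequences, but they too use a subdirect representation, together with Chang's theorem for chains.

Our proof needs neither the convolution nor any structure theory.
We sketch it.
In order to obtain the functors
\[
	\begin{tikzcd}
		\ULM \arrow[yshift = .45ex]{r}{\Gamma} & \MVM \arrow[yshift = -.45ex]{l}{\Xi}
	\end{tikzcd}
\]
we take for $\Xi(A)$ the set of good $\Z$-sequences, as in \cite{Thesis}, but we only prescribe how a single element $a \in A$ is added to a sequence:
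\[
	(T_a \gs{x})_n \df x_n \oplus (x_{n-1} \odot a).
\]
The key observation is that a pair $(p,q)$ is good precisely when the maps $p \odot -$ and $q \oplus -$ commute.
With this criterion, the theorem comes down to three short computations, each of which settles several points at once.
\begin{enumerate}
	\item Lemma~\ref{l:carry} shows that $\Gamma(M)$ is an MV-monoidal algebra, that each element of $M$ determines a good sequence, and that adding $a$ in $M$ corresponds to $T_a$.
	\item Lemma~\ref{l:lattice} shows that good sequences form a lattice and that $T_a$ preserves joins and meets.
	\item Lemma~\ref{l:two-steps} shows that $T_a$ preserves goodness and that $T_aT_b = T_bT_a$.
\end{enumerate}
The maps $T_a$ and $T_1^{-1}$ thus generate a commutative monoid of lattice endomorphisms of $\Xi(A)$.
Evaluation at zero identifies this monoid with $\Xi(A)$, and this is our definition of the sum.

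Obtaining associativity from an action on normal forms is van der Waerden's trick \cite{vdW}.
Several ingredients have counterparts in \cite{Abbadini}, which we point out as we go.
In particular, the formula for $T_a$ occurs there as a special case of the convolution, and generation by one-term sequences is used there to reduce the verifications, notably through Light's associativity test.
What is new is the use of the action to \emph{define} the sum, of commutation to \emph{prove} goodness, and of the identity in Lemma~\ref{l:two-steps}.
All citations below are for attribution only: every step is proved here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The algebras}

The two classes are those of \cite[Section~2]{Abbadini}.
The reader may keep in mind $\R$ for the first and $[0,1]$ for the second.

\subsection{Unital commutative lattice-ordered monoids}

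\begin{definition}
	An algebra $\langle M; +, \lor, \land, 0, 1, -1\rangle$ with three binary operations and three constants is a \emph{unital commutative lattice-ordered monoid}, or \emph{unital commutative $\ell$-monoid}, when:
	\begin{enumerate}[label=\textup{(U\arabic*)}, start=0]
		\item $\langle M; \lor, \land\rangle$ is a distributive lattice, $\langle M; +, 0\rangle$ is a commutative monoid, and each map $x + -$ preserves $\lor$ and $\land$;
		\item $-1 + 1 = 0$;
		\item $0 \leq 1$;
		\item each $x \in M$ satisfies $-n \leq x \leq n$ for some $n \in \N$.
	\end{enumerate}
	Here $n$ and $-n$ stand for the sums of $n$ copies of $1$ and of $-1$.
	These algebras and their homomorphisms form the category $\ULM$.
\end{definition}

An operation that distributes over $\lor$ is order-preserving; we use this without mention.
By (U1) and (U2), the interpretation of the integers in $M$ preserves sums and order.
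We abbreviate $x + (-n)$ to $x - n$.

\subsection{MV-monoidal algebras}

The axioms involve the two terms
\begin{align*}
	\sigma_1(a,b,c) &\df (a \oplus b) \odot ((a \odot b) \oplus c),\\
	\sigma_2(a,b,c) &\df (a \odot b) \oplus ((a \oplus b) \odot c).
\end{align*}

\begin{definition}
	An algebra $\langle A; \oplus, \odot, \lor, \land, 0, 1\rangle$ with four binary operations and two constants is an \emph{MV-monoidal algebra} when, for all $a,b,c \in A$:
	\begin{enumerate}[label=\textup{(A\arabic*)}]
		\item $\langle A; \lor, \land\rangle$ is a distributive lattice;
		\item $\oplus$ and $\odot$ are associative and commutative, with neutral elements $0$ and $1$ respectively;
		\item the maps $a \oplus -$ and $a \odot -$ preserve $\lor$ and $\land$;
		\item $\sigma_1(a,b,c) = \sigma_2(b,c,a)$;
		\item $\sigma_2(a,b,c) = \sigma_1(b,c,a)$;
		\item $(a \odot b) \oplus c = \sigma_1(a,b,c) \lor c$;
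		\item $(a \oplus b) \odot c = \sigma_2(a,b,c) \land c$.
	\end{enumerate}
	These algebras and their homomorphisms form the category $\MVM$.
\end{definition}

The list of axioms is unchanged if we swap $\oplus$ with $\odot$, $\lor$ with $\land$, and $0$ with $1$.
The word `dual' refers to this symmetry.
We need two immediate consequences of the axioms (cf.\ \cite[Section~6]{Abbadini}).

\begin{lemma}\label{l:basic}
	Let $A$ be an MV-monoidal algebra.
	\begin{enumerate}
		\item The terms $\sigma_1$ and $\sigma_2$ define the same function $\sigma \colon A^3 \to A$, and $\sigma$ is symmetric in its three arguments.
		\item For all $a, b \in A$ we have $0 \leq a \odot b \leq a \leq a \oplus b \leq 1$. In particular, $0 \odot b = 0$ and $1 \oplus b = 1$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Both terms are symmetric in their first two arguments.
	By (A4), $\sigma_1$ is also symmetric in its last two.
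	So $\sigma_1$ is symmetric, and (A4) gives $\sigma_1 = \sigma_2$.

	(2) By (A6), every $a$ satisfies $a = (a \odot 1) \oplus 0 = \sigma(a,1,0) \lor 0 \geq 0$.
	Hence $a = a \oplus 0 \leq a \oplus b$.
	The other inequalities are dual.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The unit interval functor}

In this section $M$ is a unital commutative $\ell$-monoid.
Its \emph{unit interval} is the sublattice $\Gamma(M) \df \{\,a \in M \mid 0 \leq a \leq 1\,\}$.
By distributivity, the truncation
\[
	\tau(x) \df (x \lor 0) \land 1 = (x \land 1) \lor 0
\]
is a lattice homomorphism $M \to \Gamma(M)$, and it fixes $\Gamma(M)$ pointwise.
We equip $\Gamma(M)$ with the constants $0$, $1$ and the operations
\begin{align*}
	a \oplus b &\df (a + b) \land 1 = \tau(a+b),\\
	a \odot b &\df (a + b - 1) \lor 0 = \tau(a+b-1).
\end{align*}
We shall use the classical identity
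\begin{equation}\label{e:parts}
	(x \lor 0) + (x \land 0) = x.
\end{equation}
To check it, put $u \df x \lor 0$ and $v \df x \land 0$; then $u + v = (x + v) \lor v \leq x$ and $u + v = (u + x) \land u \geq x$.

Our first computation describes the truncation of $x + a$ (cf.\ \cite[Lemma~8.17]{Abbadini}).

\begin{lemma}\label{l:carry}
	For all $x \in M$ and $a \in \Gamma(M)$ we have
	\begin{gather}
		\tau(x) \oplus a = ((x \lor 0) + a) \land 1,
		\qquad
		\tau(x+1) \odot a = ((x \land 0) + a) \lor 0, \label{e:half}\\
		\tau(x) \oplus (\tau(x+1) \odot a) = \tau(x + a) = \tau(x+1) \odot (\tau(x) \oplus a). \label{e:carry}
	\end{gather}
\end{lemma}

\begin{proof}
	With $u$ and $v$ as above, $\tau(x) = u \land 1$ and $\tau(x+1) - 1 = v \lor (-1)$.
	So
	\begin{align*}
		\tau(x) \oplus a &= (u + a) \land (1 + a) \land 1 = (u + a) \land 1,\\
		\tau(x+1) \odot a &= (v + a) \lor (a - 1) \lor 0 = (v + a) \lor 0,
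	\end{align*}
	which is \eqref{e:half}.
	Composing these two formulas in either order and using $u + v = x$, we get
	\begin{align*}
		\tau(x) \oplus (\tau(x+1) \odot a) &= (u + ((v + a) \lor 0)) \land 1 = ((x + a) \lor x \lor 0) \land 1,\\
		\tau(x+1) \odot (\tau(x) \oplus a) &= (v + ((u + a) \land 1)) \lor 0 = ((x + a) \land (x+1) \land 1) \lor 0.
	\end{align*}
	Both are equal to $\tau(x+a)$, because $x \leq x + a \leq x + 1$.
\end{proof}

\begin{proposition}
	The algebra $\Gamma(M)$ is an MV-monoidal algebra.
\end{proposition}

\begin{proof}
	Axiom (A1), commutativity and the laws for neutral elements are clear, and (A3) holds because $\tau$ and translations are lattice homomorphisms.
	Let $a,b,c \in \Gamma(M)$.
	The two formulas in \eqref{e:half}, for $x = a+b$ and $x = a+b-2$ respectively, give
	\[
		(a \oplus b) \oplus c = (a+b+c) \land 1, \qquad (a \odot b) \odot c = (a+b+c-2) \lor 0.
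	\]
	The right-hand sides are symmetric in $a,b,c$, so $\oplus$ and $\odot$ are associative.

	Now take $x \df a+b-1$, so that $\tau(x) = a \odot b$ and $\tau(x+1) = a \oplus b$.
	By \eqref{e:carry}, both $\sigma_1(a,b,c)$ and $\sigma_2(a,b,c)$ equal $\tau(x+c) = \tau(a+b+c-1)$, whence (A4) and (A5).
	Finally, \eqref{e:half} gives (A6) and (A7):
	\begin{align*}
		(a \odot b) \oplus c &= \tau((x+c) \lor c) = \tau(x+c) \lor c,\\
		(a \oplus b) \odot c &= \tau((x+c) \land c) = \tau(x+c) \land c. \qedhere
	\end{align*}
\end{proof}

Homomorphisms restrict to unit intervals, so we have a functor $\Gamma \colon \ULM \to \MVM$ (denoted by $\tilde{\Gamma}$ in \cite{Abbadini}).
Next, we record how $M$ is generated by its unit interval (cf.\ \cite[Lemma~8.8]{Abbadini} and \cite[Proposition~4.68]{Thesis}).

\begin{lemma}\label{l:slices}
	Let $x \in M$, and let $k \in \N$ be such that $-k \leq x \leq k$.
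	Then
	\[
		x = -k + \sum_{n=-k}^{k-1} \tau(x - n).
	\]
	In particular, $M$ is generated as a monoid by $\Gamma(M) \cup \{-1\}$.
\end{lemma}

\begin{proof}
	Apply \eqref{e:parts} to $(x-n) \land 1$ and add $n$.
	The result is
	\[
		\tau(x-n) + (x \land n) = x \land (n+1).
	\]
	Iterating this, we pass from $x \land (-k) = -k$ to $x \land k = x$.
\end{proof}

\begin{lemma}\label{l:morphism}
	Let $f \colon M \to N$ be a lattice homomorphism between unital commutative $\ell$-monoids.
	If $f$ preserves $0$ and $1$, and $f(x + a) = f(x) + f(a)$ for all $x \in M$ and $a \in \Gamma(M)$, then $f$ is a morphism of $\ULM$.
\end{lemma}

\begin{proof}
	From $f(x) = f(x-1) + 1$ we get $f(x-1) = f(x) - 1$, and in particular $f(-1) = -1$.
	The elements $y$ such that $f(x+y) = f(x) + f(y)$ for all $x$ therefore form a submonoid containing $\Gamma(M) \cup \{-1\}$.
	By Lemma~\ref{l:slices}, it is all of $M$.
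\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Good pairs}

In this section and the next, $A$ is an MV-monoidal algebra.

\begin{definition}[{\cite[Definition~5.1]{Abbadini}}]
	We call $(p,q) \in A^2$ \emph{good} if $p \oplus q = p$ and $p \odot q = q$.
\end{definition}

\begin{remark}\label{r:good}
	Let $a \in A$.
	By Lemma~\ref{l:basic}, the pairs $(1,a)$ and $(a,0)$ are good.
	If $(p,q)$ is good, then $q \leq p$.
	Moreover, $(p, q \odot a)$ is then good, since $p \leq p \oplus (q \odot a) \leq p \oplus q = p$ and $p \odot q \odot a = q \odot a$; dually, so is $(p \oplus a, q)$.
\end{remark}

The following criterion is our way of proving that a pair is good.
Its `only if' part is \cite[Lemma~6.9]{Abbadini}.

\begin{lemma}\label{l:criterion}
	A pair $(p,q)$ is good if, and only if,
	\begin{equation}\label{e:commute}
		q \oplus (p \odot a) = p \odot (q \oplus a) \quad \text{for all } a \in A.
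	\end{equation}
	In this case both sides of \eqref{e:commute} equal $\sigma(p,q,a)$, and
	\begin{equation}\label{e:good-sigma}
		q \oplus a = \sigma(p,q,a) \lor a, \qquad p \odot a = \sigma(p,q,a) \land a.
	\end{equation}
\end{lemma}

\begin{proof}
	If $(p,q)$ is good, the two sides of \eqref{e:commute} are $\sigma_2(p,q,a)$ and $\sigma_1(p,q,a)$, and the formulas \eqref{e:good-sigma} are (A6) and (A7).
	Conversely, \eqref{e:commute} reads $q \oplus p = p$ for $a = 1$, and $q = p \odot q$ for $a = 0$.
\end{proof}

We come to the remaining two computations.
In each, we evaluate both sides of \eqref{e:commute} for a new pair.
Their agreement shows that the pair is good, and their common value is the identity we need.
The first one proves Lemmas~7.1 and~7.21 of \cite{Abbadini} together.

\begin{lemma}\label{l:lattice}
	Let $(p,q)$ and $(p',q')$ be good pairs, and let $\diamond \in \{\lor, \land\}$.
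	Then $(p \diamond p', q \diamond q')$ is good and, for all $a \in A$,
	\[
		\sigma(p \diamond p', q \diamond q', a) = \sigma(p,q,a) \diamond \sigma(p',q',a).
	\]
\end{lemma}

\begin{proof}
	Put $s \df \sigma(p,q,a)$, $s' \df \sigma(p',q',a)$ and $t \df q \oplus (p' \odot a)$.
	By \eqref{e:good-sigma} we have $t = q \oplus (s' \land a)$, and hence
	\begin{align*}
		t &= \sigma(p,q,s' \land a) \lor (s' \land a) \leq s \lor s', && \by{\eqref{e:good-sigma}, $\sigma$ order-preserving}\\
		t &= (q \oplus s') \land (q \oplus a) \geq s' \land s. && \by{(A3), \eqref{e:good-sigma}}
	\end{align*}
	By symmetry, $t' \df q' \oplus (p \odot a)$ also lies between $s \land s'$ and $s \lor s'$.
	Expanding by (A3), we obtain, for either choice of $\diamond$,
	\[
		(q \diamond q') \oplus ((p \diamond p') \odot a) = s \diamond t \diamond t' \diamond s' = s \diamond s'.
	\]
	The dual algebra has the same function $\sigma$, and $(q,p)$ and $(q',p')$ are good in it.
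	There, the last equality becomes
	\[
		(p \diamond p') \odot ((q \diamond q') \oplus a) = s \diamond s'.
	\]
	Now apply Lemma~\ref{l:criterion}.
\end{proof}

\begin{lemma}\label{l:two-steps}
	Let $(p,q)$ and $(q,r)$ be good pairs, let $a \in A$, and put $u \df \sigma(p,q,a)$ and $v \df \sigma(q,r,a)$.
	Then $(u,v)$ is good and, for all $b \in A$,
	\[
		\sigma(u,v,b) = \sigma(p, r, \sigma(q,a,b)).
	\]
\end{lemma}

\begin{proof}
	By Lemma~\ref{l:criterion}, $u = p \odot (q \oplus a)$ and $v = r \oplus (q \odot a)$.
	By Remark~\ref{r:good}, the pairs $(p, q \odot a)$, $(q \oplus a, r)$ and $(p, q \odot r) = (p,r)$ are good.
	Therefore
	\begin{align*}
		v \oplus (u \odot b)
			&= r \oplus (q \odot a) \oplus (p \odot (q \oplus a) \odot b)\\
			&= r \oplus \bigl(p \odot ((q \odot a) \oplus ((q \oplus a) \odot b))\bigr) && \by{\eqref{e:commute} for $(p, q \odot a)$}\\
			&= r \oplus (p \odot \sigma(q,a,b)), && \by{def.\ of $\sigma_2$}
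	\intertext{and}
		u \odot (v \oplus b)
			&= p \odot (q \oplus a) \odot (r \oplus (q \odot a) \oplus b)\\
			&= p \odot \bigl(r \oplus ((q \oplus a) \odot ((q \odot a) \oplus b))\bigr) && \by{\eqref{e:commute} for $(q \oplus a, r)$}\\
			&= p \odot (r \oplus \sigma(q,a,b)). && \by{def.\ of $\sigma_1$}
	\end{align*}
	Since $(p,r)$ is good, both results equal $\sigma(p,r,\sigma(q,a,b))$.
	Now apply Lemma~\ref{l:criterion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Operators on good sequences}

\begin{definition}[{\cite[Definition~4.31]{Thesis}}]
	A family $\gs{x} = (x_n)_{n \in \Z}$ in $A$ is a \emph{good $\Z$-sequence} if all the pairs $(x_{n-1}, x_n)$ are good, $x_n = 1$ for all sufficiently small $n$, and $x_n = 0$ for all sufficiently large $n$.
	We write $\Xi(A)$ for the set of these families.
\end{definition}

By Lemma~\ref{l:lattice}, $\Xi(A)$ is a sublattice of the distributive lattice $A^{\Z}$.
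For $k \in \Z$, let $\un{k} \in \Xi(A)$ be the sequence with entry $1$ at the indices $n < k$ and $0$ elsewhere.
Each $\gs{x} \in \Xi(A)$ satisfies
\begin{equation}\label{e:bounded}
	\un{-k} \leq \gs{x} \leq \un{k} \quad \text{for some } k \in \N.
\end{equation}
Guided by \eqref{e:carry}, for $a \in A$ and $\gs{x} \in \Xi(A)$ we define a sequence $T_a\gs{x}$ by
\begin{equation}\label{e:T}
	(T_a \gs{x})_n \df x_n \oplus (x_{n-1} \odot a) = \sigma(x_{n-1}, x_n, a).
\end{equation}

\begin{proposition}\label{p:action}
	The maps $T_a$, for $a \in A$, are pairwise commuting endomorphisms of the lattice $\Xi(A)$.
\end{proposition}

\begin{proof}
	The entry $(T_a\gs{x})_n$ is $1$ if $x_n = 1$, and is $0$ if $x_{n-1} = x_n = 0$.
	By Lemma~\ref{l:two-steps}, consecutive entries of $T_a\gs{x}$ form good pairs, so $T_a\gs{x} \in \Xi(A)$.
	The same lemma gives
	\[
		(T_bT_a\gs{x})_n = \sigma(x_{n-2}, x_n, \sigma(x_{n-1}, a, b)),
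	\]
	which is symmetric in $a$ and $b$.
	By Lemma~\ref{l:lattice}, $T_a$ preserves $\lor$ and $\land$.
\end{proof}

The map $T_1$ is a shift: $(T_1\gs{x})_n = x_n \oplus x_{n-1} = x_{n-1}$.
So it is invertible, and $T_1^k\,\un{0} = \un{k}$ for all $k \in \Z$.
Let $E$ be the monoid generated under composition by $T_1^{-1}$ and all the maps $T_a$.
By Proposition~\ref{p:action}, $E$ is commutative and consists of lattice endomorphisms.

\begin{lemma}\label{l:regular}
	The map $E \to \Xi(A)$, $F \mapsto F\un{0}$, is bijective.
\end{lemma}

\begin{proof}
	Let $\gs{x} \in \Xi(A)$ and $m \in \Z$.
	The sequence $\gs{x} \land \un{m}$ agrees with $\gs{x}$ below the index $m$ and is $0$ from there on.
	We claim (cf.\ \cite[Lemma~7.13]{Abbadini}) that
	\[
		T_{x_m}(\gs{x} \land \un{m}) = \gs{x} \land \un{m+1}.
	\]
	For $n < m$ we have $x_m \leq x_{n+1}$, so the $n$-th entry of the left-hand side lies between $x_n$ and $x_n \oplus x_{n+1} = x_n$.
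	The $m$-th entry is $x_{m-1} \odot x_m = x_m$, and the later ones are $0$.
	This proves the claim.
	With $k$ as in \eqref{e:bounded}, it follows that $\gs{x} = T_{x_{k-1}} \cdots T_{x_{-k}} T_1^{-k}\,\un{0}$.
	So the map is surjective.

	Suppose that $F\un{0} = G\un{0}$.
	Any $\gs{x} \in \Xi(A)$ is $H\un{0}$ for some $H \in E$, and then $F\gs{x} = HF\un{0} = HG\un{0} = G\gs{x}$.
	Hence $F = G$.
\end{proof}

We define $+$ on $\Xi(A)$ by transporting composition along this bijection, that is, $F\un{0} + G\un{0} \df FG\un{0}$.
Equivalently,
\begin{equation}\label{e:sum}
	F\un{0} + \gs{x} = F\gs{x} \qquad (F \in E,\ \gs{x} \in \Xi(A)).
\end{equation}

\begin{proposition}
	The algebra $\langle \Xi(A); +, \lor, \land, \un{0}, \un{1}, \un{-1}\rangle$ is a unital commutative $\ell$-monoid.
\end{proposition}

\begin{proof}
	By construction, $\langle \Xi(A); +, \un{0}\rangle$ is isomorphic to the commutative monoid $E$.
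	By \eqref{e:sum}, its translations are the members of $E$, so they preserve $\lor$ and $\land$.
	This gives (U0).
	The remaining axioms follow from $\un{k} + \un{l} = T_1^{k+l}\,\un{0} = \un{k+l}$, from $\un{0} \leq \un{1}$, and from \eqref{e:bounded}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The two categories are equivalent}

\subsection{The unit}

For an element $a$ of an MV-monoidal algebra $A$, put
\[
	\eta_A(a) \df T_a\un{0} = (\dots, 1, 1, a, 0, 0, \dots),
\]
where $a$ stands at the index $0$.
By \eqref{e:sum}, we have
\begin{equation}\label{e:add-a}
	\gs{x} + \eta_A(a) = T_a\gs{x}.
\end{equation}

\begin{proposition}\label{p:unit}
	The map $\eta_A \colon A \to \Gamma\Xi(A)$ is an isomorphism in $\MVM$.
\end{proposition}

\begin{proof}
	A sequence lies between $\un{0}$ and $\un{1}$ exactly when it is $1$ at the negative indices and $0$ at the positive ones.
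	So $\eta_A$ is an isomorphism of bounded lattices.
	Furthermore,
	\[
		\eta_A(a) + \eta_A(b) = T_b\,\eta_A(a) = (\dots, 1, 1, a \oplus b, a \odot b, 0, 0, \dots),
	\]
	with $a \oplus b$ at the index $0$.
	The meet of this sequence with $\un{1}$ is $\eta_A(a \oplus b)$.
	Adding $\un{-1}$ to the sequence shifts it one place to the left, and the join of the result with $\un{0}$ is $\eta_A(a \odot b)$.
\end{proof}

For a morphism $h \colon A \to B$ of $\MVM$, let $\Xi(h) \colon \Xi(A) \to \Xi(B)$ apply $h$ to each entry.
This is a lattice homomorphism that preserves $\un{0}$ and $\un{1}$, and \eqref{e:T} gives
\[
	\Xi(h) \circ T_a = T_{h(a)} \circ \Xi(h), \qquad \Xi(h) \circ \eta_A = \eta_B \circ h.
\]
In view of \eqref{e:add-a} and Proposition~\ref{p:unit}, Lemma~\ref{l:morphism} shows that $\Xi(h)$ is a morphism of $\ULM$.
Thus $\Xi \colon \MVM \to \ULM$ is a functor, and the second equality says that $\eta$ is natural.

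\subsection{The counit}

It is easier to work with the inverse of the counit.
For an element $x$ of a unital commutative $\ell$-monoid $M$, we consider, as in \cite[Chapter~4]{Thesis}, the sequence
\[
	\zeta_M(x) \df (\tau(x - n))_{n \in \Z}.
\]

\begin{proposition}\label{p:counit}
	The map $\zeta_M$ is an isomorphism $M \to \Xi\Gamma(M)$ in $\ULM$, natural in $M$.
\end{proposition}

\begin{proof}
	By Lemma~\ref{l:criterion} and \eqref{e:carry} applied to $x-n$, each pair $(\tau(x-n+1), \tau(x-n))$ is good.
	By (U3), $\tau(x-n)$ is $1$ for small $n$ and $0$ for large $n$.
	So $\zeta_M(x) \in \Xi\Gamma(M)$.
	The map $\zeta_M$ is a lattice homomorphism, because $\tau$ and translations are, and $\zeta_M(0) = \un{0}$.
	Comparing \eqref{e:carry} with \eqref{e:T}, we find
	\[
		\zeta_M(x + a) = T_a\,\zeta_M(x) \qquad (x \in M,\ a \in \Gamma(M)).
	\]
	For $x = 0$ this gives $\zeta_M(a) = \eta_{\Gamma(M)}(a)$, and in particular $\zeta_M(1) = \un{1}$.
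	By \eqref{e:add-a}, we then have $\zeta_M(x+a) = \zeta_M(x) + \zeta_M(a)$.
	So $\zeta_M$ is a morphism, by Lemma~\ref{l:morphism}.

	Lemma~\ref{l:slices} recovers $x$ from $\zeta_M(x)$, so $\zeta_M$ is injective.
	Its image is a subalgebra which, by Proposition~\ref{p:unit}, contains the unit interval of $\Xi\Gamma(M)$.
	By Lemma~\ref{l:slices} applied to $\Xi\Gamma(M)$, the map $\zeta_M$ is surjective.
	Naturality holds because $f(\tau(x-n)) = \tau(f(x)-n)$ for every morphism $f$ of $\ULM$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}[Abbadini]\label{t:main}
	The unit interval functor $\Gamma \colon \ULM \to \MVM$ is an equivalence, with quasi-inverse $\Xi$.
\end{theorem}

\begin{proof}
	Propositions~\ref{p:unit} and~\ref{p:counit}, together with the naturality of $\eta$, provide natural isomorphisms $1_{\MVM} \cong \Gamma\Xi$ and $1_{\ULM} \cong \Xi\Gamma$.
\end{proof}

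%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{9}

\bibitem{Abbadini}
M.~Abbadini, \emph{Equivalence \`a la Mundici for commutative lattice-ordered monoids}, Algebra Universalis \textbf{82} (2021), article 45. arXiv:1907.11758.

\bibitem{Thesis}
M.~Abbadini, \emph{On the axiomatisability of the dual of compact ordered spaces}, Ph.D.\ thesis, University of Milan, 2021. arXiv:2501.06772.

\bibitem{DubucPoveda}
E.~J.~Dubuc and Y.~A.~Poveda, \emph{On the equivalence between MV-algebras and $l$-groups with strong unit}, Studia Logica \textbf{103} (2015), 807--814. arXiv:1408.1070.

\bibitem{Mundici}
D.~Mundici, \emph{Interpretation of AF $C^*$-algebras in {\L}ukasiewicz sentential calculus}, J.\ Funct.\ Anal.\ \textbf{65} (1986), 15--63.

\bibitem{vdW}
B.~L.~van der Waerden, \emph{Free products of groups}, Amer.\ J.\ Math.\ \textbf{70} (1948), 527--528.

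\end{thebibliography}

\end{document}
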